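\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\bX}{\mathbf X}
\newcommand{\PROB}{\mathbf P}
\newcommand{\EXP}{\mathbf E}
\newcommand{\noi}{\noindent}

\title{A short proof of the connectivity of sparse Bluetooth networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a Bluetooth network, each of $n$ uniform random points of the
$d$-dimensional torus links to $c$ points picked at random among those within
distance $r_n$. Broutin, Devroye, and Lugosi proved that when $r_n$ is of order
$n^{-(1-\delta)/d}$, a constant $c$, asymptotic to $\delta^{-1/2}$ for small
$\delta$, makes the network connected with high probability. We give a short
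elementary proof, valid for every $c>\delta^{-1/2}+1$ in every dimension.
The first $c-1$ choices leave no component of size below $\log^2 n$, and the
last choices, revealed in rounds, make the number of components decay
geometrically. A variation of the argument shows that the exact condition is
$c>\delta^{-1/2}$.
\end{abstract}

\section{Introduction and results}

Let $\bX=\{X_1,\ldots,X_n\}$ be a set of independent uniform points of
$[0,1]^d$, equipped with the Euclidean distance of the torus. Two distinct
points \emph{see} each other if their distance is at most the visibility radius
$r_n$. This relation defines the random geometric graph $G_n(r_n)$.
To build the \emph{Bluetooth graph} (or \emph{irrigation graph})
$\Gamma_n(r_n,c)$, every point makes $c$ successive choices, independently of
the other points. Each choice is uniform among the points that it sees and has
not yet chosen, and a point stops early if none is left. Each point is joined
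to its choices by undirected edges. We write \emph{whp} (with high probability)
for ``with probability tending to one as $n\to\infty$''.

The graph $G_n(r_n)$ becomes connected only when its average degree reaches the
order of $\log n$ (Penrose \cite{Pen03}), and one would like to know how few
choices preserve connectivity. Two are enough when $G_n(r_n)$ is complete
(Fenner and Frieze \cite{FF82}) and, more generally, when the radius is constant
(Dubhashi et al.\ \cite{DJHPS05}). For shrinking radii, Crescenzi et al.\
\cite{CNPP09} obtained an upper bound of order $\log(1/r_n)$.
Broutin, Devroye, Fraiman, and Lugosi \cite{BDFL14} located the threshold at
$\sqrt{2\log n/\log\log n}$ when $r_n$ is a large multiple of
$(\log n/n)^{1/d}$. They also proved a general lower bound by exhibiting
isolated cliques on $c+1$ vertices.

This note concerns the radii $r_n\sim\gamma n^{-(1-\delta)/d}$, where
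$\delta\in(0,1)$ and $\gamma>0$. The main theorem of Broutin, Devroye, and
Lugosi \cite[Theorem~1]{BDL15} states that, for any $\epsilon\in(0,1)$, the
graph $\Gamma_n(r_n,c)$ is then connected whp for
\begin{equation}\label{eq:bdl}
c=k_1+k_2+k_3+1,\qquad
k_1=\left\lceil\sqrt{\frac{1+x^2+8\sqrt x+\epsilon}{x-2x^2\log_2(1/x)}}\,
\right\rceil,\qquad x=\min\{\delta,1/5\},
\end{equation}
where $k_2$ and $k_3$ are explicit positive integers depending on $d$ and
$\epsilon$. Their proof, the only one we know of, follows a component through
three growth processes. The component acquires polynomially many points in one
cell of a grid, then a positive fraction of that cell, and then a positive
fraction of every cell. A fourth step joins the components so obtained.

\medskip
\noi\textsc{main results.}\
Our purpose is to give a short proof of this theorem, in the following form.

\begin{theorem}\label{thm:connect}
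Fix $d\ge1$, $\delta\in(0,1)$, $\gamma>0$, and an integer $c>\delta^{-1/2}+1$.
If $r_n\ge\gamma n^{-(1-\delta)/d}$ for all large $n$, then $\Gamma_n(r_n,c)$
is connected whp.
\end{theorem}

In \eqref{eq:bdl} one has $k_1>x^{-1/2}\ge\delta^{-1/2}$. Hence
Theorem~\ref{thm:connect}, applied with $\gamma/2$ in place of $\gamma$,
contains the theorem of \cite{BDL15} with its explicit constant.

The proof never asks where a component lies or how dense it is. We check that
no component is very small, and after that we track only the \emph{number} of
components. The only outside tool is the Chernoff bound for the number of
points in a cell. With a little more care, the same argument finds the exact
number of choices required.

\begin{theorem}\label{thm:exact}
Fix $d\ge1$, $\delta\in(0,1)$, $\gamma>0$, and an integer $c\ge1$, and let
$r_n\sim\gamma n^{-(1-\delta)/d}$. Then $\Gamma_n(r_n,c)$ is connected whp if
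and only if $c>\delta^{-1/2}$. If $c<\delta^{-1/2}$, it is disconnected whp.
\end{theorem}

This sharpens \cite[Theorem~2]{BDL15}, which places the threshold at
$(1+o(1))\delta^{-1/2}$ as $\delta\to0$. Theorem~\ref{thm:exact} is proved
separately in Section~\ref{sec:exact} and is not needed for
Theorem~\ref{thm:connect}.

\medskip
\noi\textsc{remarks and open questions.}\
Both halves of the proof have precedents. The plan of spending most of the
choices on excluding small components is already in \cite{BDFL14}. Repeated
vertices are counted generation by generation in \cite{BDL15}. We count them
over a whole exploration, as Ghaffari, Nowicki, and Thorup \cite{GNT20} do for
random $2$-out subgraphs. Adding random edges in rounds, each of which reduces
the number of components, is a known way to prove that a random subgraph of a
highly connected graph is connected; see Ghaffari and Kuhn \cite{GK13},
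Censor-Hillel, Ghaffari, and Kuhn \cite{CGK14}, and also Alon \cite{Alo95}.
Our contribution is the observation that a round with a single vertex from each
cell has enough chances to cross every cut whose sides are not tiny
(inequality \eqref{eq:cut} below). This replaces all the density estimates of
\cite{BDL15}. The lower bound in Theorem~\ref{thm:exact} is the isolated-clique
argument of \cite{BDFL14}, which we repeat in order to include the case
$c=\delta^{-1/2}$.

In that boundary case we do not determine the limiting probability of
connectivity. It is suggested in \cite{BDL15} that it is governed by a Poisson
limit for the number of isolated $(c+1)$-cliques.

\section{Proof sketch}

We may assume that $r_n\le\sqrt d$, since $G_n(\sqrt d)$ is already complete.
Set
\[
q=\left\lceil\frac{2\sqrt d}{r_n}\right\rceil\ge2,\qquad
m=\left\lceil\frac{n}{2q^d}\right\rceil,\qquad
K=4(6\sqrt d+2)^d .
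\]
Since $2\sqrt d\le qr_n\le3\sqrt d$, we have $m=\Theta(nr_n^d)=\Omega(n^\delta)$.
Cut $[0,1]^d$ into $q^d$ cubic \emph{cells} of side $1/q$, and call two cells
\emph{adjacent} if they share a face. A cell has diameter at most $r_n/2$, so
points in the same cell or in adjacent cells see each other. A ball of radius
$r_n$ meets at most $(2qr_n+2)^d\le K/4$ cells.

\begin{lemma}\label{lem:regularity}
Let $F$ be the event that every cell contains between $m$ and $4m$ points and
every point sees between $m$ and $Km$ points. Then $F$ holds whp.
\end{lemma}

\begin{proof}
The number of points in a cell is binomial with mean
$\mu=n/q^d=\Omega(n^\delta)$. By the Chernoff bound, the probability that some
cell has a count outside $[\mu/2,2\mu]$ is at most $2q^de^{-\mu/8}=o(1)$.
This gives the first property. The second follows, because a point sees all of
an adjacent cell and sees into at most $K/4$ cells.
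\end{proof}

From now on $n$ is large and $\bX$ is a fixed configuration satisfying $F$.
Probabilities refer to the choices alone, and all estimates are uniform over
such configurations.

\medskip
\noi\textsc{sketch of the proof.}\
The choices are revealed in two phases.

\begin{itemize}
\item \textsc{ruling out small components.} (Section~\ref{sec:small}).\
With $k=c-1$ choices per vertex, an exploration cannot stop before it has hit
known vertices $k^2$ times. The chance that this happens early is roughly
$m^{-k^2}=o(1/n)$.

\item \textsc{merging the components.} (Section~\ref{sec:merge}).\
The last choices are revealed in $m$ rounds, one vertex per cell in each round.
If all components have at least $L$ vertices, a round removes on average a
fraction of order $L/m$ of them. Thus $L\gg\log n$ is enough.
\end{itemize}

\section{First phase: ruling out small components}\label{sec:small}

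\begin{lemma}\label{lem:small}
Let $k>\delta^{-1/2}$ be a fixed integer and let $L=\lceil\log^2n\rceil$.
Then whp every component of $\Gamma_n(r_n,k)$ has at least $L$ vertices.
\end{lemma}

\begin{proof}
Explore from a vertex $v$ as follows. Initially only $v$ is discovered. Take
the discovered vertices in order of discovery and reveal the $k$ choices of
each, one choice per step. A step either discovers a new vertex or is a
\emph{repeat}. At most $i$ vertices are discovered before step $i$. Therefore,
given the past, step $i$ takes place and is a repeat with probability at most
$i/(m-k)$.

Suppose that the component of $v$ has fewer than $L$ vertices. Then the
exploration ends with $s<L$ discovered vertices, and $s\ge k+1$ because the
choices of $v$ are distinct. Of its $ks$ steps, exactly $s-1$ discover a
vertex, so the number of repeats is
\[
(k-1)s+1\ \ge\ (k-1)(k+1)+1\ =\ k^2 .
\]
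They all occur within the first $kL$ steps. By a union bound over the positions
of $k^2$ repeats, this has probability at most
\[
\binom{kL}{k^2}\left(\frac{kL}{m-k}\right)^{k^2}
=O\big(n^{-\delta k^2}\log^{4k^2}n\big)=o(1/n),
\]
since $\delta k^2>1$. Summing over $v$ proves the lemma.
\end{proof}

\section{Second phase: merging the components}\label{sec:merge}

\begin{lemma}\label{lem:merge}
Let $L\le m$ and $T$ be positive integers. Let $H$ be a fixed graph on $\bX$
whose components all have at least $L$ vertices, and let $R\subset\bX$ contain
at least $T$ points of every cell. Suppose that each $u\in R$ independently
adds an edge to one random point, and that every point seen by $u$ outside its
component in $H$ is picked with probability at least $1/(Km)$. Then the
resulting graph is disconnected with probability at most
\[
n\exp\left(-\frac{TL}{4Km}\right).
\]
\end{lemma}

\begin{proof}
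Number the points of $R$ within each cell. In round $t=1,\ldots,T$, the $t$-th
point of each cell, called the \emph{leader} of the cell, adds its edge. Let
$Z_t$ be the number of components after $t$ rounds if the graph is then
disconnected, and let $Z_t=0$ otherwise.

Condition on the first $t-1$ rounds, suppose that $Z_{t-1}>0$, and let $S$ be a
component of the current graph. Both sides of the cut $(S,\bX\setminus S)$ have
at least $L$ points. For a leader $u$ of round $t$, let $a_u$ be the number of
points that $u$ sees on the side opposite to its own. We claim that
\begin{equation}\label{eq:cut}
\sum_{u}a_u\ge L .
\end{equation}
If all leaders are on the same side, then every point of the other side is seen
by the leader of its own cell, and \eqref{eq:cut} follows. Otherwise, since the
grid is connected, two adjacent cells have their leaders on opposite sides.
Every point of these two cells is opposite to one of the two leaders and is seen
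by it. There are at least $2m\ge L$ such points, so \eqref{eq:cut} holds again.

By \eqref{eq:cut}, the probability that no edge of round $t$ crosses the cut is
at most
\[
\prod_u\left(1-\frac{a_u}{Km}\right)\le e^{-L/(Km)}\le1-\frac{L}{2Km},
\]
where we used $L/(Km)\le1$. Thus each component merges with another one with
probability at least $L/(2Km)$. If $M$ components take part in mergers, the
number of components drops by at least $M/2$. Hence
\[
\EXP Z_t\le\left(1-\frac{L}{4Km}\right)\EXP Z_{t-1}.
\]
As $Z_0\le n$, we get $\PROB(Z_T>0)\le\EXP Z_T\le ne^{-TL/(4Km)}$.
\end{proof}

\section{Final step: proof of Theorem~\ref{thm:connect}}

Reveal the first $k=c-1>\delta^{-1/2}$ choices of every vertex, and let
$H=\Gamma_n(r_n,k)$ be the graph they form. By Lemma~\ref{lem:small}, whp all
components of $H$ have at least $L=\lceil\log^2n\rceil$ vertices. Given the
revealed choices, the last choices are independent. That of $u$ is uniform on a
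set of at most $Km$ points, which includes every point seen by $u$ outside its
component. We may therefore apply Lemma~\ref{lem:merge} with $R=\bX$ and $T=m$,
and obtain
\[
\PROB\big(\Gamma_n(r_n,c)\text{ is disconnected}\big)
\le o(1)+ne^{-L/(4K)}=o(1).
\]
Together with Lemma~\ref{lem:regularity}, this proves
Theorem~\ref{thm:connect}.\qed

\section{A refinement: proof of Theorem~\ref{thm:exact}}\label{sec:exact}

\noi\textsc{connectivity.}\
Let $c>\delta^{-1/2}$, so that $c\ge2$. The bound of Lemma~\ref{lem:merge}
depends on $T$ and $L$ only through their product. If $L$ is close to $m$, very
few vertices need to keep a choice for the second phase. Take
\[
T=\lceil\log^3n\rceil,\qquad L=\lfloor m/\log n\rfloor .
\]
Fix a set $U$ consisting of $2T$ points from each cell. Every vertex sees at
most $KT$ points of $U$. Let $R$ be the set of points of $U$ whose first choice
lies outside $U$. A given cell contains fewer than $T$ points of $R$ with
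probability at most $\binom{2T}{T}(KT/m)^T=o(1/n)$, so whp every cell contains
at least $T$ of them.

Let $H$ be the graph formed by all choices except the last choices of the
points of $R$. We claim that whp all components of $H$ have at least $L$
vertices. Each point of $R$ is joined in $H$ to a point outside $R$, namely its
first choice. It is thus enough to consider the components of vertices
outside~$R$.

Explore from a fixed vertex $v$ as in Lemma~\ref{lem:small}, using only the
choices that form $H$. (The first choice of a vertex tells us whether to reveal
its last one.) Call a step \emph{wasted} if it is a repeat or lands in $U$.
Given the past, step $i$ takes place and is wasted with probability at most
$(i+KT)/(m-c)$. Suppose that $v\notin R$ and that the exploration ends with $s$
vertices, $j$ of which are in $R$. Then $s\ge c+1$. There are $cs-j$ steps, and
at most $s-1-j$ of them are not wasted. So at least
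$(c-1)s+1\ge\max\{c^2,s\}$ of the first $cs$ steps are wasted. Treating
$s\le T$ and $s>T$ separately, we find
\[
\PROB(v\notin R,\ s\le L)\le
\binom{cT}{c^2}\left(\frac{(c+K)T}{m-c}\right)^{c^2}
+\sum_{T<s\le L}2^{cs}\left(\frac{(c+K)s}{m-c}\right)^{s}.
\]
The first term is $O(n^{-\delta c^2}\log^{6c^2}n)=o(1/n)$. Since $L=o(m)$, each
summand is at most $2^{-s}$, and the sum is at most $2^{-T}=o(1/n)$. A union
bound over $v$ proves the claim.

The set $R$ depends only on first choices. Hence, given the choices that form
$H$, the withheld ones are independent, and each is uniform among the points
that its vertex sees and has not chosen. By Lemma~\ref{lem:merge},
$\Gamma_n(r_n,c)$ is disconnected with probability at most
$o(1)+n\exp(-\Omega(\log^2n))=o(1)$.

\medskip
\noi\textsc{isolated cliques.}\
Now let $c\le\delta^{-1/2}$, and note that $m=\Theta(n^\delta)$. Following
\cite{BDFL14}, let $Y_Q$ be the number of components with $c+1$ vertices that
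lie inside the cell $Q$. A set $S$ of $c+1$ points of $Q$ is a component exactly
when two independent events occur. First, each point of $S$ must choose the
other $c$, which has probability $\Theta(m^{-c(c+1)})$. Second, none of the at
most $(c+1)Km$ outside points that see a point of $S$ may choose one, which has
probability at least
\[
\left(1-\frac{c(c+1)}{m}\right)^{(c+1)Km}=\Omega(1).
\]
There are $\Theta(m^{c+1})$ sets $S$, so $\EXP Y_Q=\Theta(m^{1-c^2})$. Distinct
components are disjoint, and the first events for disjoint sets are independent.
Hence $\EXP[Y_Q(Y_Q-1)]=O(m^{2(1-c^2)})=O(\EXP Y_Q)$, and by the
Cauchy--Schwarz inequality,
\[
\PROB(Y_Q>0)\ge\frac{(\EXP Y_Q)^2}{\EXP[Y_Q^2]}=\Omega(m^{1-c^2}).
\]
The variable $Y_Q$ depends only on the choices of points within distance $r_n$
of $Q$. We can select $\Omega(n/m)$ cells at mutual distances greater than
$2r_n$, and their variables $Y_Q$ are independent. Therefore
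\[
\PROB\big(\Gamma_n(r_n,c)\text{ is connected}\big)
\le\exp\big(-\Omega(nm^{-c^2})\big)
=\exp\big(-\Omega(n^{1-\delta c^2})\big).
\]
This tends to zero if $c<\delta^{-1/2}$, and stays bounded away from one if
$c=\delta^{-1/2}$. In view of Lemma~\ref{lem:regularity},
Theorem~\ref{thm:exact} follows.\qed

\end{document}
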